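# A strict hierarchy of generalized Casson invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai and Zhang attached $\mathrm{SU}(n)$ Casson invariants to integer homology 3-spheres for all $n$, and Bai described them by equivariant Lagrangian intersections. This article uses the symplectic description to localize these invariants along embedded tori. For $1/k$-surgery on an $m$-fold iterated Whitehead double, we prove that all generalized Casson invariants with $n\le m+1$ agree with those of $S^3$. For suitable companion knots, the invariant with $n=m+2$ grows linearly in $k$ with an explicit slope. Hence no finite collection of $\mathrm{SU}(n)$ Casson invariants detects the 3-sphere, and none of them is determined by those of lower rank.

## 1. Introduction

The Casson invariant of an integer homology 3-sphere $Y$ is half of a signed count of the irreducible $\mathrm{SU}(2)$-representations of $\pi_1(Y)$, see [AM90]. Its surgery formula shows that a knot with $\Delta''(1)\neq0$ has Property P. Taubes [Tau90] recast the count in terms of the Chern–Simons functional. Following his approach, Boden–Herald [BH98] defined an $\mathrm{SU}(3)$ invariant, and Bai–Zhang [BZ20] treated all $\mathrm{SU}(n)$. Their construction produces a universal invariant $\Lambda_n(Y)$, which records the critical orbits of all stabilizer types, together with numerical invariants $\lambda_{\mathrm{SU}(n)}(Y)$ depending on a choice of correction terms. We call $n$ the *rank*, and we normalize $\lambda_{\mathrm{SU}(n)}$ to vanish on $S^3$.

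Bai [Bai21] expressed these invariants by finite-dimensional symplectic geometry, with the aim of understanding their structure and their behavior under surgery. Two basic questions are whether each new rank carries new information, and whether some rank is large enough for a Casson-type count to recognize $S^3$. This article answers the first question positively and the second negatively.

A *doubling pattern* is a knot in the standard solid torus which has winding number zero and is unknotted in $S^3$. The main example is the untwisted Whitehead double $D$. All satellites below are untwisted.

**Theorem 1.1.** *Let $K$ be obtained from a knot $J\subset S^3$ by applying $m$ doubling patterns in succession. Then for all $k\in\mathbb Z$ and $2\le n\le m+1$,*
$$\Lambda_n\big(S^3_{1/k}(K)\big)=\Lambda_n(S^3),\qquad \lambda_{\mathrm{SU}(n)}\big(S^3_{1/k}(K)\big)=0 .$$

The bound on $n$ is optimal for every $m$. Let $T_{2,q}$ be the right-handed $(2,q)$ torus knot.

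**Theorem 1.2.** *Fix $m\geq0$. For all but finitely many odd $q\ge3$ there is an integer $N>0$ such that, for every choice of correction terms,*
$$\Big|\lambda_{\mathrm{SU}(m+2)}\big(S^3_{1/k}(D^mT_{2,q})\big)\Big|=2^m\cdot\frac{q^2-1}{4}\cdot|k|+O(1)$$
*as $|k|\to\infty$ through multiples of $N$.*

**Corollary 1.3.** *For every $n\geq 3$, the invariant $\lambda_{\mathrm{SU}(n)}$ is unbounded on the set of homology spheres whose universal invariants in all ranks below $n$ are those of $S^3$. In particular, no finite collection of the $\Lambda_n$ detects $S^3$, and $\lambda_{\mathrm{SU}(n)}$ is not a function of $\Lambda_2,\dots,\Lambda_{n-1}$.*

Nontrivial surgeries on nontrivial knots are never simply connected [KM04]. Theorem 1.1 shows that Casson's argument cannot prove this in any fixed rank. The two theorems also show that the growth rate $k^{n-1}$ suggested in [Bai21] can in general only be an upper bound.

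The closest earlier results concern ranks 2 and 3. The Casson invariant is additive under splicing, by Fukuhara–Maruyama [FM88] and Boyer–Nicas [BN90]. Boden–Curtis [BC08] used bending along the splicing torus to show that the $\mathrm{SL}_2(\mathbb C)$ invariant of a splice of two knots in $S^3$ vanishes. Boden–Himpel [BHi09] studied the $\mathrm{SU}(3)$ invariant for splices of $(2,q)$ torus knots, and found that only representations which are reducible on both sides contribute. Those representations are the model for Lemma 5.2.

The paper is organized as follows. Section 2 recalls what we need from [BZ20] and [Bai21]. In Section 3 we realize bending along tori by Goldman's twist flows [Gol86], and prove that only representations fixed by all bendings contribute. In Section 4 we show that such a representation must gain one dimension at each satellite level, which proves Theorem 1.1. In Section 5 we classify the extremal representations and count them with signs.

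Our examples all contain essential tori, and Theorem 1.2 is only asymptotic. We do not decide whether the whole sequence $(\Lambda_n)_{n\ge2}$ detects $S^3$.

## 2. Recap of the gauge-symplectic correspondence

Let $G=\mathrm{SU}(n)$ with Lie algebra $\mathfrak g$, and let $Y$ be an integer homology sphere.

### 2.1. Generalized Casson invariants

For a small non-degenerate holonomy perturbation, the Chern–Simons functional has finitely many critical orbits. Each has an equivariant index, built from the equivariant spectral flow to the product connection and the Chern–Simons invariants of a nearby flat connection. The formal sum of these indices, modulo the relations coming from bifurcations, is an invariant $\Lambda_n(Y)$; see [BZ20] and [Bai21, Theorem 2.13]. A numerical invariant $\lambda_{\mathrm{SU}(n)}$ is the sum of $(-1)^{Sf}$ over the irreducible orbits plus a sum of weights over the reducible ones [BZ20, Theorem 1.1].

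**Definition 2.1.** Two critical orbits form a *cancelling pair* if they lie near the same component of the flat moduli space, have the same stabilizer, and have indices differing by the trivial one-dimensional representation.

This is the birth–death relation, so a cancelling pair contributes zero to both invariants. We use nothing else about the correction terms. The trivial representation is non-degenerate, and its contribution does not depend on $Y$.

### 2.2. Lagrangian submanifolds

Let $Y=H_1\cup_\Sigma H_2$ be a Heegaard splitting of genus at least 3. Let $(M,\omega)$ be the smooth part of Jeffrey's extended moduli space [Jef94] used in [Bai21]. It is a Hamiltonian $G$-manifold with zero level $\operatorname{Hom}(\pi_1\Sigma,G)$. The compact Lagrangians $L_i=\operatorname{Hom}(\pi_1H_i,G)$ lie in this level and meet along $\operatorname{Hom}(\pi_1Y,G)$. Write $L_i^*\subset M^*$ for the oriented manifolds of conjugacy classes of irreducible representations of $\pi_1H_i$ and $\pi_1\Sigma$. We use the following results.

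**(F1)** [Bai21, Lemma 5.1, Proposition 5.3] A time-dependent $G$-invariant Hamiltonian with time-one map $\Phi$ is compatible with a holonomy perturbation, whose critical orbits correspond to the $G$-orbits in $\Phi(L_1)\cap L_2$. The linearization carried out there identifies the kernel of the Hessian with $(T_p\Phi(L_1)\cap T_pL_2)/T_p(Gp)$.

**(F2)** [Bai21, Corollary 4.7] Suppose a compact connected group acts in a Hamiltonian fashion, and two invariant Lagrangians in the zero level have compact intersection. After an arbitrarily small, compactly supported, invariant Hamiltonian perturbation, they meet cleanly along finitely many orbits.

**(F3)** The spectral flow equals the Maslov index [Bai21, Theorem 1.1]. Taking parities, the sign $(-1)^{Sf}$ of an irreducible critical orbit is its intersection sign in $M^*$, up to an overall sign.

## 3. Twist flows on extended moduli spaces

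Fix finitely many disjoint tori $T_i\subset Y$, each with an essential simple closed curve $c_i\subset T_i$. Each torus separates $Y$. Let $\Gamma_i^\pm\subset\pi_1Y$ be the images of the fundamental groups of its two sides.

Given $\rho:\pi_1Y\to G$ and a spectral projection $Q$ of $\rho(c_i)$, we can *bend* $\rho$ by conjugating $\rho|_{\Gamma_i^+}$ by $\exp(\sqrt{-1}\,tQ)$ and leaving $\rho|_{\Gamma_i^-}$ unchanged.

**Definition 3.1.** A representation is *stationary* if no bending changes its conjugacy class.

Differentiating, we see that for a stationary $\rho$ each such $Q$ can be written as
$$Q=a(Q)-b(Q),\qquad [a(Q),\rho(\Gamma_i^-)]=0,\qquad[b(Q),\rho(\Gamma_i^+)]=0, \tag{3.1}$$
with $a(Q)$ and $b(Q)$ self-adjoint.

### 3.1. Local torus actions

**Lemma 3.2.** *There is a Heegaard surface $\Sigma$ of genus at least 3 which meets each $T_i$ transversely in two curves $c_i^+,c_i^-$ parallel to $c_i$.*

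*Proof.* Divide $T_i$ into two annuli $A_i,A_i'$ with cores parallel to $c_i$, and cut $Y$ along the tori. Regard each piece as a cobordism from its annuli $A_i$ to its annuli $A_i'$, and choose a self-indexing Morse function on it. The middle levels glue to a closed surface $\Sigma$.

Each side of $\Sigma$ is obtained by attaching 1-handles to balls and thickened annuli. Each side is connected, because $Y$ is obtained from it by attaching 2- and 3-handles. So both sides are handlebodies. Stabilizing away from the tori raises the genus. ∎

For a smooth class function $h$ on $G$, define a function on $M$ by
$$\mathcal H_{i,h}(\rho)=h(\rho(c_i^+))-h(\rho(c_i^-)).$$
By Goldman's formula [Gol86], the Hamiltonian flow of $h(\rho(c))$ inserts $\exp(t\nabla h(\rho(c)))$ whenever a loop crosses the simple closed curve $c$. The computation takes place in a collar of $c$, so it holds on $M$. In particular, functions associated with disjoint curves Poisson commute.

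The curves $c_i^\pm$ cobound an annulus in each handlebody. Hence $\mathcal H_{i,h}$ vanishes on $L_1$ and $L_2$, and its flow preserves both Lagrangians.

Let $p\in L_2$. Choose small disjoint arcs in the circle around the distinct eigenvalues of $p(c_i^\pm)$. Let $h$ be the sum of the arguments of the eigenvalues in one arc. Its gradient is a constant multiple of the trace-free part of the corresponding spectral projection, so the flow of $\mathcal H_{i,h}$ is periodic. As in [JW92], these flows, for all $i$ and all arcs, generate a Hamiltonian action of a torus $\mathbb T_p$. It is defined on the open set where the conjugacy classes of the $\rho(c_i^\pm)$ are close to those at $p$, and it commutes with $G$.

The flow inserts the same rotation at every crossing of $T_i$, with the sign of the crossing. Since $\pi_1\Sigma\to\pi_1Y$ is onto, it acts at a point $p\in L_1\cap L_2$ by bending. We may therefore call any $p\in L_2$ stationary if $Gp$ is $\mathbb T_p$-invariant.

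If $p'\in L_2$ is close to $p$, then near $p'$ the torus $\mathbb T_p$ acts through a subgroup of $\mathbb T_{p'}$. Consequently *the stationary points form a closed subset of $L_2$.*

### 3.2. Localization

Let $\rho$ be irreducible and stationary. A generic element of the Lie algebra of $\mathbb T_\rho$ puts a complex structure on each nonzero weight space. This orients the fixed loci of $\mathbb T_\rho$ in $L_1^*$, $L_2^*$ and $M^*$ near $[\rho]$. If $[\rho]$ is isolated in the intersection of the two fixed Lagrangians, let $\iota(\rho)$ be their local intersection number in the fixed locus of $M^*$.

**Proposition 3.3.** *There are arbitrarily small non-degenerate perturbations whose critical orbits consist of cancelling pairs and of a set $\mathcal S$ of orbits lying arbitrarily close to stationary representations. If $\iota(\rho)$ is defined, the intersection signs of the members of $\mathcal S$ near $\rho$ add up to $\iota(\rho)$.*

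*Proof.* *Step 1: reduction to finitely many eigenvalues.* Let $\tau_1,\dots,\tau_r$ be the real and imaginary parts of the functions $\operatorname{tr}\rho(c_i^+)^l$, $1\le l\le n$. For $t\in\mathbb R^r$, let $\Phi_t$ be the time-one map of $\sum t_\nu\tau_\nu$. It is real analytic and preserves every $\mathcal H_{i,h}$. So all the flows above preserve $\Phi_t(L_1)$.

Put $\Psi(t,p)=\Phi_t(p)$. Since the $\tau_\nu$ Poisson commute,
$$\Psi^*\omega=\omega\pm\sum_\nu d\tau_\nu\wedge dt_\nu .$$
Stratify the real analytic set $Z=\{(t,p)\in\mathbb R^r\times L_1:\Phi_t(p)\in L_2\}$. The form $\sum d\tau_\nu\wedge dt_\nu$ vanishes on every stratum.

By Sard's theorem, choose a small $t$ which is a regular value of the projection of every stratum to $\mathbb R^r$. Pairing a vector tangent to the fiber with lifts of the vectors $\partial/\partial t_\nu$ shows that each $\tau_\nu$ is locally constant on the fiber of each stratum. These fibers have finitely many components in total. Hence $\Phi_t(L_1)\cap L_2$ is a finite disjoint union of compact sets $Z_\alpha$, indexed by the conjugacy classes of the $\rho(c_i^\pm)$.

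*Step 2: equivariant transversality.* A single torus $\mathbb T_\alpha$ acts on a small invariant neighborhood of $Z_\alpha$, and we choose these neighborhoods disjoint. Apply (F2) to $G\times\mathbb T_\alpha$ in each of them. The intersection becomes a finite union of clean orbits $O$, and each $O/G$ is a torus of some dimension $d\geq0$.

Let $\mathcal S$ consist of the orbits with $d=0$. As the perturbation in this step tends to zero, they accumulate only at stationary points of $\Phi_t(L_1)\cap L_2$. By closedness, these accumulate only at stationary representations as $t\to0$.

*Step 3: cancellation.* Suppose $d>0$. The $G$-stabilizer is constant along $O$ up to conjugacy, and it acts trivially on the directions generated by $\mathbb T_\alpha$. By (F1), $O$ corresponds to a Morse–Bott critical manifold.

Perturb by a small $G$-invariant function, supported near $O$, which induces a multiple of $\sum_{l=1}^d\cos\theta_l$ on $O/G$. This gives $2^d$ non-degenerate orbits. Pair those which differ only in the coordinate $\theta_1$. The normal Hessian is invertible along $O$, so the indices in each pair differ by the trivial representation.

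*Step 4: the local count.* Near $\rho$, the perturbations of Steps 1 and 2 are $\mathbb T_\rho$-invariant. The perturbed fixed Lagrangians meet cleanly along those tori $O/G$ which $\mathbb T_\rho$ fixes pointwise. A torus of positive dimension contributes its Euler characteristic, zero, to $\iota(\rho)$. If $d=0$, the intersection sign in the fixed locus equals the sign in $M^*$, because the normal part is a complex linear isomorphism. ∎

## 4. Vanishing for satellite knots

Let $K_0=J,K_1,\dots,K_m=K$ be the successive satellites, and let $Y=S^3_{1/k}(K)$. Write
$$Y=P_0\cup_{T_0}P_1\cup_{T_1}\cdots\cup_{T_{m-1}}P_m\cup_{T_m}P_{m+1}.$$
Here $P_0$ is the exterior of $J$, the pieces $P_1,\dots,P_m$ are the exteriors of the patterns, and $P_{m+1}$ is the filling solid torus. Let $\mu_j,\lambda_j\subset T_j$ be the meridian and longitude of $K_j$, so that $\mu_m\lambda_m^k=1$.

We base all fundamental groups along one path crossing each torus once. Then $\Gamma_j^-$ is generated by the groups of $P_0,\dots,P_j$, and $\Gamma_j^+$ by those of $P_{j+1},\dots,P_{m+1}$. Write $\rho(P_j)$ for the image of $\pi_1P_j$.

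We apply Section 3 to two parallel copies of each $T_j$, one with the curve $\mu_j$ and one with $\lambda_j$. The spectral projections of $\rho(\mu_j)$ and $\rho(\lambda_j)$ are said to have *level $j$*.

**Lemma 4.1.** *If $\rho$ is nontrivial, then $\rho(\mu_j)$ is not central in $\rho(P_j)$ for any $0\le j\le m$.*

*Proof.* If $\rho(\mu_0)$ is central in $\rho(P_0)$, then $\rho(P_0)$ is abelian. So $\rho$ factors through the fundamental group of the manifold obtained by replacing $J$ with the unknot. That manifold is $S^3$, and $\rho$ is trivial.

For $j\ge1$, the curve $\mu_{j-1}$ bounds a meridian disc which $K_j$ crosses algebraically zero times. So in $\pi_1P_j$ it is a product of conjugates of $\mu_j^{\pm1}$ with exponent sum zero. If $\rho(\mu_j)$ is central, then $\rho(\mu_{j-1})=1$. Hence $\rho(\Gamma_{j-1}^-)$ is trivial, and the first case applies. ∎

Suppose that $\rho$ is a nontrivial irreducible unitary representation satisfying (3.1). Let $\mathcal A_j$ be the unital algebra generated by the $a(Q)$ of level at least $j$. Let $\mathcal B_j$ be the unital algebra generated by the $b(Q)$ of level at most $j$, with $\mathcal B_{-1}=\mathbb C$. These are $*$-algebras, and both $\mathcal A_j$ and $\mathcal B_{j-1}$ commute with $\rho(P_j)$.

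**Lemma 4.2.** *The algebra generated by $\mathcal A_j$ and $\mathcal B_j$ is commutative, and $\dim\mathcal B_j\geq j+2$. In particular, $\rho$ has dimension at least $m+2$.*

*Proof.* Let $Q=a-b$ and $Q'=a'-b'$ have levels $i\le l$. Then $a'$ commutes with $Q$, and $b$ commutes with $Q'$. Therefore
$$[a,a']=[b,a']=[b,b'].$$
The three expressions commute with the images of $\Gamma_i^-$, $\Gamma_i^+\cap\Gamma_l^-$ and $\Gamma_l^+$ respectively. These groups generate $\pi_1Y$. By Schur's lemma the common value is a scalar, and it vanishes because its trace does. This proves commutativity.

By Lemma 4.1, some spectral projection $Q$ of $\rho(\mu_j)$ fails to commute with $\rho(P_j)$. Since $a(Q)$ commutes with $\rho(P_j)$, the operator $b(Q)$ does not. Hence $\mathcal B_j\neq\mathcal B_{j-1}$. Finally, a commutative $*$-algebra of $n\times n$ matrices has dimension at most $n$. ∎

*Proof of Theorem 1.1.* Let $\rho$ be stationary of rank $n\le m+1$. Compressing (3.1) to an irreducible summand shows that the summand also satisfies (3.1). By Lemma 4.2 every summand is trivial, so the trivial representation is the only stationary one. By Proposition 3.3, all other critical orbits of a suitable perturbation form cancelling pairs. ∎

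## 5. The first non-vanishing invariant

From now on $J=T_{2,q}$, every pattern is the Whitehead double, and $n=m+2$.

### 5.1. The Whitehead link

For $1\le j\le m$, the piece $P_j$ is the exterior $P$ of the Whitehead link. Its meridians are $\alpha=\lambda_{j-1}$ and $\beta=\mu_j$, and the corresponding longitudes are $\mu_{j-1}$ and $\lambda_j$. We choose the base path so that
$$\pi_1P=\langle\alpha,\beta\mid \alpha w=w\alpha\rangle,\qquad w=\beta\alpha\beta^{-1}\alpha^{-1}\beta^{-1}\alpha\beta .$$
Up to inversion, the longitude paired with $\alpha$ is $w\alpha^{-1}$, and the other is obtained by exchanging $\alpha$ and $\beta$. Both lie in the commutator subgroup.

Let $S$ be the space of conjugacy classes of irreducible $\mathrm{SU}(2)$-representations of $\pi_1P$. On $S$ both meridians are non-central. At each boundary torus, select the eigenline on which the meridian has eigenvalue $e$ with $\operatorname{Im}e>0$, and let $l$ be the eigenvalue of the longitude on that line. Define maps $S\to S^1\times S^1$ by
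$$f^-=(l,e^2)\ \text{ at the torus of }\alpha,\qquad f^+=(e^2,l)\ \text{ at the torus of }\beta .$$
The map $f^+$ takes values in the annulus $\mathbb A=\{(x,y):x\ne1\}$.

**Lemma 5.1.**

1. *$S$ is a smooth surface with $T_\sigma S=H^1(P;\operatorname{ad}\sigma)$, and $f^+$ and $f^-$ have the same critical points.*
2. *Over $\mathbb A$, the map $f^-$ is proper with finite fibers.*
3. *Exactly two points of $S$ send both longitudes to $-1$. They have the same adjoint representation, and at each of them the two longitude eigenvalues are local coordinates.*

*Proof.* Let $u,v,z$ be the traces of $\alpha,\beta,\alpha\beta$. Three applications of the identity $XUX=\operatorname{tr}(XU)X-U^{-1}$ in $\mathrm{SU}(2)$ give
$$w=zv-\kappa\,\alpha^{-1}-\alpha+F\beta, \tag{5.1}$$
where
$$\kappa=uvz-z^2-u^2+2,\qquad F=uv-(u^2+v^2-2)z+uvz^2-z^3 .$$
So $\alpha w-w\alpha=F\cdot(\alpha\beta-\beta\alpha)$, and $S$ is cut out of the irreducible characters of the free group by the known equation $F=0$; compare [Lan11].

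(1) We have $F_u=v(1+z^2)-2uz$ and $F_v=u(1+z^2)-2vz$. If both vanish, there are two cases.

- If $z=\pm1$ and $v=zu$, then $F=\pm1$.
- If $u=v=0$, then $F=2z-z^3$ and $F_z=2-3z^2$, which have no common zero.

Thus $dF\neq0$ on $S$. The image of $H^1(P;\operatorname{ad}\sigma)$ in the cohomology of the boundary is isotropic. So $f^+$ and $f^-$ pull the area form back to the same form up to sign.

(2) The longitudes are trivial at reducible representations, which gives properness. The value of $f^-$ determines the eigenvalues of $\alpha$ and $w$ on both eigenlines. By (5.1) it determines $u$, $\kappa$ and $zv$, and hence $z^2$. Using $F=0$, this leaves finitely many points unless $z=u=0$. In that case (5.1) gives $w=\alpha$, so the value of $f^-$ lies outside $\mathbb A$.

(3) By (5.1),
$$w\alpha^{-1}+1=(zv-\kappa\alpha^{-1})\alpha^{-1},$$
which vanishes exactly when $\kappa=zv=0$. Together with the symmetric conditions and $F=0$, this gives $(u,v,z)=(0,0,\pm\sqrt2)$. These two points differ by $\beta\mapsto-\beta$. At both, $dz=d\kappa=0$ on $TS$. Hence the differentials of the two longitude eigenvalues are nonzero multiples of $dv$ and $du$. ∎

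Let $C$ be the space of irreducible $\mathrm{SU}(2)$-characters of $P_0$, and define $f^+:C\to\mathbb A$ in the same way. By [Kla91], $C$ is a finite union of open arcs with tangent spaces $H^1(P_0;\operatorname{ad}\sigma)$. The map $f^+$ embeds each arc in the circle $yx^q=-1$, with both ends on $\{y=1\}\cap\mathbb A$.

### 5.2. The stationary representations

For $(\sigma_0,\dots,\sigma_m)\in C\times S^m$, put $(x_j,y_j)=f^+(\sigma_j)$ and consider the equations
$$f^+(\sigma_{j-1})=f^-(\sigma_j)\quad(1\le j\le m),\qquad x_my_m^{2k}=1. \tag{5.2}$$
We write them as $\Theta=1$ for a map $\Theta:C\times S^m\to(S^1)^{2m+1}$.

**Lemma 5.2.** *Every nontrivial stationary representation of rank $m+2$ is irreducible. The solutions of (5.2) correspond two-to-one to the conjugacy classes of these representations.*

*Proof.* Irreducibility follows from Lemma 4.2, as in the proof of Theorem 1.1.

*The blocks.* Each $\rho(P_j)$ with $0\le j\le m$ is non-abelian. For $j\geq1$ it is generated by $\rho(\lambda_{j-1})$ and $\rho(\mu_j)$, so $\rho(\lambda_{j-1})$ is not central in it. Arguing as in Lemma 4.2, we obtain $\mathcal A_{j-1}\ne\mathcal A_j$, and so $\dim\mathcal A_j\ge m-j+1$.

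Also $\mathcal A_j\cap\mathcal B_{j-1}=\mathbb C$ by irreducibility. Hence the commutative algebra $\mathcal D_j$ generated by $\mathcal A_j$ and $\mathcal B_{j-1}$ has dimension at least $n-1$. It commutes with the non-abelian group $\rho(P_j)$. So its minimal projections split $\mathbb C^n$ into $n-2$ lines and one plane $V_j$, on which $\rho(P_j)$ acts irreducibly.

*The position of the planes.* Each longitude of $P_j$ is trivial on $V_j^\perp$ and has determinant one. It is nontrivial by the non-centrality statements above, where for $\lambda_m$ we use $\mu_m=\lambda_m^{-k}$. Therefore
$$V_j=\operatorname{im}(\rho(\lambda_j)-1),\qquad V_{j+1}=\operatorname{im}(\rho(\mu_j)-1),$$
the second for $j<m$. In particular, the projections onto $V_j$ and $V_{j+1}$ commute. The two planes are not orthogonal, because $\rho(\mu_j)$ is not scalar on $V_j$. So they intersect nontrivially.

The orthogonal complement of $\sum V_j$ is fixed by all $\mu_j$ and $\lambda_j$. Since $\pi_1P_j$ acts on $V_j^\perp$ through $H_1(P_j)$, this complement is a trivial subrepresentation, and hence zero. Counting dimensions, each $\ell_j=V_j\cap V_{j+1}$ is a line, and $V_{j+1}\not\subset V_0+\dots+V_j$. Choose $\ell_m$ to be either eigenline of $\rho(\mu_m)$ in $V_m$. Define orthogonal decompositions
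$$V_j=\ell_j\oplus r_j\quad(0\le j\le m),\qquad V_j=\ell_{j-1}\oplus s_j\quad(1\le j\le m).$$

*The remaining lines.* The commutative algebra generated by $\mathcal A_j$ and $\mathcal B_j$ contains $\mathcal D_j$ and splits $V_j$. So it is maximal abelian, and it gives a decomposition into eigenlines of $\rho(\pi_1T_j)$. For $j<m$ it also contains $\mathcal D_{j+1}$.

Passing from level $j-1$ to level $j$ therefore replaces $\ell_{j-1},s_j$ by $\ell_j,r_j$ and keeps all other lines. Since $s_{j+1}\not\subset V_0+\dots+V_j$, the lines at level $j$ are
$$r_0,\dots,r_j,\ \ell_j,\ s_{j+1},\dots,s_m. \tag{5.3}$$

*The equations.* Twist $V_j$ by the unique character of $\pi_1P_j$ which makes it an $\mathrm{SU}(2)$-representation $\sigma_j$ with selected eigenlines $\ell_{j-1}$ and $\ell_j$. For $j<m$, the formulas for $V_j$ and $V_{j+1}$ show that $(\mu_j,\lambda_j)$ acts by
$$(x_j,y_j)\text{ on }\ell_j,\qquad(1,y_j^{-1})\text{ on }r_j,\qquad(x_j^{-1},1)\text{ on }s_{j+1}, \tag{5.4}$$
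and trivially on the other lines. This gives the first equations in (5.2). The last one compares $\mu_m\lambda_m^k$ on $\ell_m$ and $r_m$.

Conversely, take a solution of (5.2). Then (5.4) and the relation $\mu_m\lambda_m^k=1$ determine the twist of each $\sigma_j$ and the characters of $\pi_1P_j$ on the remaining lines. Gluing along the lines (5.3) defines a representation. It is unique up to conjugacy, since the phases of the gluings can be absorbed successively. It is irreducible, since a commuting operator is scalar on each $V_j$.

It is also stationary. The lines $r_0,\dots,r_j$ are $\Gamma_j^+$-invariant, while $s_{j+1},\dots,s_m$ and $V_0+\dots+V_j$ are $\Gamma_j^-$-invariant. So every unitary which is diagonal in (5.3) is a product of one commuting with $\rho(\Gamma_j^-)$ and one commuting with $\rho(\Gamma_j^+)$. ∎

**Remark 5.3.** Suppose $\rho'$ is close to such a $\rho$ and $[\rho']$ is fixed by $\mathbb T_\rho$. Then $\rho'$ satisfies (3.1) for the projections belonging to the arcs chosen at $\rho$. The proofs of Lemmas 4.2 and 5.2 work with these projections alone, because failing to commute with $\rho'(P_j)$ is an open condition. So $\rho'$ also comes from a solution of (5.2). Hence $\iota(\rho)$ is defined whenever the corresponding solutions are isolated.

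### 5.3. Signs

We compare signs using Reidemeister torsion. The relation between torsion and Casson's signs goes back to D. Johnson, and the orientation of $C$ below is that of Dubois [Dub06].

For $\sigma\in S$, restriction gives an isomorphism
$$H^2(P;\operatorname{ad}\sigma)\cong H^2(\partial P;\operatorname{ad}\sigma)\cong\mathbb R^2,$$
where the selected eigenlines determine the last identification. Orient $T_\sigma S=H^1(P;\operatorname{ad}\sigma)$ so that the torsion of $C^*(P;\operatorname{ad}\sigma)$ is positive for a fixed cell structure. Orient $C$ in the same way.

**Lemma 5.4.** *Let $\rho$ correspond to a solution of (5.2). The weight zero part of $H^1(Y;\operatorname{ad}\rho)$ under $\mathbb T_\rho$ is isomorphic to $\ker d\Theta$. If it vanishes, then $\iota(\rho)=\pm\operatorname{sign}\det d\Theta$, with a sign independent of the solution.*

*Proof.* *Step 1: a complex with weights.* The cohomology of $Y$ is computed by the mapping fiber of
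$$\bigoplus_{j=0}^{m+1}C^*(P_j;\mathfrak g)\longrightarrow\bigoplus_{j=0}^mC^*(T_j;\mathfrak g).$$
Let $\mathfrak g_j$ be the centralizer of $\rho(\pi_1T_j)$. Its orthogonal complement is a sum of nontrivial unitary characters. So $C^*(T_j;\mathfrak g_j^\perp)$ is acyclic and complex linear, and it has positive torsion. Divide by these subcomplexes and call the result $E$.

Let a projection $Q$ of level $i$ act on $C^*(P_j;\mathfrak g)$ by $\operatorname{ad}(\sqrt{-1}\,a(Q))$ for $j\le i$, and by $\operatorname{ad}(\sqrt{-1}\,b(Q))$ for $j>i$. These two operators agree on $\mathfrak g_i$, so we obtain commuting skew-adjoint chain maps of $E$. Represent cohomology classes by forms which are $\mathfrak g_j$-valued near $T_j$. This shows that the induced action is the linearized bending action, and that it preserves Poincaré duality.

*Step 2: weight zero.* The weight zero part $E^0$ has the following coefficients:

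- on $P_j$ with $j\le m$, the centralizer of $\mathcal D_j$, which is $\operatorname{ad}\sigma_j\oplus\mathbb R^{m}$;
- on each torus and on $P_{m+1}$, the diagonal Cartan algebra $\mathbb R^{m+1}$ of (5.3).

This description makes sense at every point of $C\times S^m$. Consider the map from the cohomology of the pieces to that of the tori. In degrees 0 and 2 it is given by constant square matrices of size $(m+1)^2$. They are invertible because $H^0(Y;\operatorname{ad}\rho)=H^3(Y;\operatorname{ad}\rho)=0$.

In degree 1 it is the linearization of the equations matching the eigenvalues of $\mu_j$ and $\lambda_j$ on all the lines (5.3). Its source is $T(C\times S^m)\oplus W$, where $W$ consists of the variations of twists and characters. The space $W$ is mapped by a constant matrix. This matrix is injective, by the linear version of the uniqueness in Lemma 5.2. Its cokernel has dimension $2m+1$, with the following coordinates:

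- the $\mu_j$-equation on $\ell_j$ minus that on $r_j$, for $j<m$;
- the $\lambda_j$-equation on $\ell_j$ minus that on $s_{j+1}$, for $j<m$;
- the $\mu_m\lambda_m^k$-equation on $\ell_m$ minus that on $r_m$.

In these coordinates the induced map on $T(C\times S^m)$ is $d\Theta$. This proves the first assertion.

*Step 3: torsion.* Assume $\ker d\Theta=0$. All twisted Betti numbers of $Y$ are then even. Let $\epsilon(\rho)$ be the sign of the torsion of $C^*(Y;\operatorname{ad}\rho)$, taken with any basis of $H^1$ and the dual basis of $H^2$.

We use invariance under subdivision and multiplicativity in exact sequences [Mil66]. The signs in these formulas depend only on the cell structures and on parities of dimensions, so they do not depend on $\rho$. Reorienting the coefficients on a piece or a torus has no effect, since its Euler characteristic is zero.

The nonzero weight part of $E$ is complex linear. An invariant metric identifies $H^1$ and $H^2$ equivariantly, so this part has positive torsion. By Step 2 and our orientations of $C$ and $S$,
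$$\epsilon(\rho)=\pm\operatorname{sign}\det d\Theta .$$

Now compute $\epsilon(\rho)$ from the Heegaard splitting. The torsions of $H_1$, $H_2$ and $\Sigma$ are nowhere vanishing volume forms on the connected manifolds $L_1^*$, $L_2^*$ and $M^*$. So, up to an overall sign, $\epsilon(\rho)$ is the sign of the torsion of the $\mathbb T_\rho$-equivariant complex
$$T_\rho L_1^*\oplus T_\rho L_2^*\longrightarrow T_\rho M^* .$$
Its nonzero weight part again has positive torsion, and its weight zero part has sign $\iota(\rho)$. ∎

### 5.4. The count

**Lemma 5.5.** *Fix $m$. For all but finitely many $q$, and for all $q$ if $m=0$, there is an $N$ with the following property. For large $|k|$ with $k\in N\mathbb Z$, all solutions of (5.2) are isolated and satisfy $\dim\ker d\Theta\le1$. The number of solutions with $\ker d\Theta\neq0$ is bounded independently of $k$.*

*Proof.* Restrict $f^\pm$ to $(f^-)^{-1}(\mathbb A)\subset S$. All sets and maps below are semialgebraic. By Lemma 5.1, the common critical set of $f^\pm$ has dimension at most one. Hence the correspondence $f^-\circ(f^+)^{-1}$ takes sets of dimension at most one to sets of dimension at most one.

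Let $B\subset\mathbb A$ consist of the critical values of $f^-$ and their first $m-1$ images under this correspondence, with $B=\emptyset$ if $m=0$. For all but finitely many $q$, the circle $yx^q=-1$ meets $B$ in a finite set. Fix such a $q$.

Let $C_m\subset C\times S^m$ be defined by all the equations of (5.2) except the last. Since $f^-$ has finite fibers, only finitely many points of $C_m$ have $(x_0,y_0)\in B$. At every other point, all $\sigma_j$ with $j\ge1$ are regular points of $f^\pm$. There $C_m$ is a transversely cut out curve, immersed by $(x_m,y_m)$.

At an exceptional point we have $x_m\neq1$. If $y_m$ is not a root of unity, then $x_my_m^{2k}=1$ for at most one $k$. If it is a root of unity, the equation fails whenever its order divides $k$. Let $N$ be a common multiple of these orders. Then no exceptional point is a solution for large $|k|$ with $k\in N\mathbb Z$.

At any other solution, $d\Theta$ is singular exactly when the slope $d\arg x_m/d\arg y_m$ equals $-2k$. This slope is a semialgebraic map from a curve to $\mathbb{RP}^1$. Outside finitely many values, its fibers are finite and of bounded size. The lemma follows. ∎

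*Proof of Theorem 1.2.* Take $q$ and $k$ as in Lemma 5.5. By Proposition 3.3, (F3) and Remark 5.3,
$$\lambda_{\mathrm{SU}(m+2)}(Y)=\pm\sum_{[\rho]}\iota(\rho),$$
where the sum is over the nontrivial stationary classes. An isolated zero whose linearization has one-dimensional kernel has local degree $0$ or $\pm1$. This applies both to $\Theta$ and to the intersection defining $\iota$. So Lemmas 5.2, 5.4 and 5.5 give
$$2\,\lambda_{\mathrm{SU}(m+2)}(Y)=\pm\deg\Theta+O(1), \tag{5.5}$$
where $\deg\Theta$ is the sum of the local degrees at the solutions.

It remains to compute this degree. Identify $H_1(\mathbb A)$ with $\mathbb Z$ by the winding number of $y$. Close up the oriented arcs $f^+(C)$ by segments in $\{y=1\}\cap\mathbb A$. These segments miss both the image of $f^-$ and the curve $xy^{2k}=1$, so they create no solutions. We obtain a class $d\in H_1(\mathbb A)$ which depends only on $q$.

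Since $f^-$ is proper over $\mathbb A$, pulling back by $f^-$ and pushing forward by $f^+$ acts on $H_1(\mathbb A)$ as multiplication by an integer $c$. The function $xy^{2k}$ has degree $2k$ on the generator. Therefore
$$\deg\Theta=\pm2k\,c^m d .$$

To find $c$, represent the generator by the circle $x=-1$, and intersect its image with $y=-1$. Thus $c$ is the signed count of the two points in Lemma 5.1(3), where the sign is that of the Jacobian of the two longitude eigenvalues.

Exchanging the eigenlines at one boundary torus reverses the basis vector of $H^2$ at that torus, and so reverses the orientation of $H^1$. It also inverts the corresponding longitude eigenvalue. The sign of the Jacobian therefore depends only on the adjoint representation. The two points have the same adjoint representation, so $c=\pm2$.

To find $d$, take $m=0$. By [Tau90] and Casson's surgery formula,
$$\big|\lambda_{\mathrm{SU}(2)}(S^3_{1/k}(T_{2,q}))\big|=|k|\,\Delta_{T_{2,q}}''(1)=|k|\,\frac{q^2-1}{4}.$$
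Comparison with (5.5) gives $|d|=(q^2-1)/4$. Substituting these values of $c$ and $d$ into (5.5) proves the theorem. ∎

Corollary 1.3 follows from Theorems 1.1 and 1.2 with $m=n-2$.

**Remark 5.6.** For $m=1$, the manifold $Y$ is the splice of $T_{2,q}$ with a twist knot, and our leading term is 4 times the product of the two Casson knot invariants. The constant stated in [BHi09] for a splice of two torus knots is 16. We do not use that value, and ours can be checked directly for two right-handed trefoils. There the matching equations are $y=-x^{-3}$ and $x=-y^{-3}$ with $\arg x,\arg y\in(\pi/3,5\pi/3)$, and they have exactly four solutions.
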